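\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lien}{\mathfrak n}
\newcommand{\liez}{\mathfrak z}
\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\ndeg}{\operatorname{\overline{deg}}}
\newcommand{\ndim}{\operatorname{\overline{dim}}}
\newcommand{\nhom}{\operatorname{\overline{hom}}}
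\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Very stable Higgs bundles of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that very stable Higgs bundles of a given length at least five have bounded rank. In large rank, their types approach the ray $(1,2,2,1)$ in length four and an explicit quadratic cone in length three. On an open part of that cone and in large genus, we classify the components of length three that are very stable among cyclic Higgs bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$ with canonical bundle $K$. A Higgs bundle $(E,\varphi)$ consists of a vector bundle $E$ on $C$ and a map $\varphi:E\to E\otimes K$. These objects go back to Hitchin \cite{Hit}, and the polystable ones of rank $n$ and degree $d$ form a moduli space $\mathcal M$. The characteristic polynomial of $\varphi$ defines an integrable system on $\mathcal M$, whose zero fibre is the \emph{nilpotent cone}.

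The group $\C^\times$ acts on $\mathcal M$ by scaling $\varphi$. Each stable fixed point $\mathcal E$ has an \emph{upward flow}
$$W^+_{\mathcal E}=\{(E,\varphi)\in\mathcal M:\lim_{\lambda\to0}(E,\lambda\varphi)=\mathcal E\},$$
which is a Lagrangian affine space. Hausel and Hitchin \cite{HH} call $\mathcal E$ \emph{very stable} when it is the only nilpotent point of $W^+_{\mathcal E}$. Their formula for the multiplicities of the nilpotent cone and their tests of mirror symmetry both need such points. One therefore wants to know which components of the fixed locus contain them.

A fixed point is a chain $E=E_1\oplus\dots\oplus E_\ell$ with $\varphi(E_i)\subseteq E_{i+1}\otimes K$. We call $\ell$ its \emph{length} and the list of ranks of the $E_i$ its \emph{type}. Laumon \cite{Lau} proved that a general point of length one is very stable. Type $(1,\dots,1)$ was classified in \cite{HH}. González extended that classification to generically regular $G$-Higgs bundles \cite{Gon} and to the parabolic setting \cite{Gon2}. Length two was studied by Peón-Nieto \cite{PN}, who related it to the same question for $\mathrm U(p,q)$-Higgs bundles. The latter question leads to the \emph{even very stable} points of González and Hausel \cite{GH}, for which only the nilpotent points fixed by $-1\in\C^\times$ are taken into account.

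In those works there are at most two summands, or else all the summands are line bundles. Our aim is to treat longer chains with summands of large rank. We say that $\mathcal E$ is \emph{cyclically very stable} if no other nilpotent point of $W^+_{\mathcal E}$ is fixed by a nontrivial root of unity. Thus
$$\text{very stable}\ \Longrightarrow\ \text{cyclically very stable}\ \Longrightarrow\ \text{even very stable}.$$
The first result restricts the possible types in every length.

\begin{theoremA}
Fix $\ell\ge2$. Consider a sequence of very stable, or just cyclically very stable, Higgs bundles of length $\ell$ and rank $n\to\infty$, on any curves of genus at least $2$. Suppose that their types divided by $n$ converge to $(x_1,\dots,x_\ell)$. Then the $x_i$ are positive and
$$\tfrac12\le x_{i+1}/x_i\le2\quad(1\le i<\ell),\qquad (x_i+x_{i-1})(x_i+x_{i+1})\le3x_i^2\quad(1<i<\ell).$$
Consequently $\ell\le4$, and for $\ell=4$ the limit is $\frac16(1,2,2,1)$. In each length $\ell\ge5$ only finitely many types occur.
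\end{theoremA}

Beyond length two, this leaves a single region of types with nonempty interior, the cone of triples $(r,s,t)$ with
\begin{equation}\label{cone}
s\le 2r,\qquad s\le 2t,\qquad (s+r)(s+t)\le3s^2.
\end{equation}
Our main result is a classification on the part of this cone where $r,t<2s/3$.

\begin{theoremB}
Let $\varepsilon>0$. Suppose that $s$ is large in terms of $\varepsilon$, that $g$ is large in terms of $s$, and that
$$(\tfrac12+\varepsilon)s\le r,t\le(\tfrac23-\varepsilon)s.$$
Then there is a cyclically very stable Higgs bundle on $C$ of type $(r,s,t)$ with $\deg E_i=d_i$ if and only if
\begin{align}
\frac{d_1}r&>\frac{d_1+d_2+d_3}{r+s+t}>\frac{d_3}t,\label{stab}\\
d_1-d_2&\le2(g-1)-(s-r)\Big\lfloor\frac{d_1+g-1}r\Big\rfloor,\label{R1}\\
d_2-d_3&\le2(g-1)+(s-t)\Big\lceil\frac{d_3-g+1}t\Big\rceil.\label{R2}
\end{align}
In that case a general fixed point with these invariants is cyclically very stable.
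\end{theoremB}

The conditions always have solutions. We obtain even very stable Higgs bundles with three summands of arbitrarily large rank, and the two linear inequalities in \eqref{cone} are sharp for the cyclic notion.

These results fall short of a full classification in two ways. We do not prove that the points of Theorem B are very stable: nilpotent points of the upward flow with trivial stabiliser are not excluded. We also leave open the rest of the cone \eqref{cone}, and whether the ray $(1,2,2,1)$ occurs.

Theorem A comes from comparing spaces of deformations with Hitchin bases, in the spirit of \cite[Section 5]{HH}. The use of Brill--Noether theory to produce nilpotent deformations appears already in \cite{PN}.

The difficulty in Theorem B is that the relevant deformation problem is obstructed. A point of the even upward flow gives a bundle $W$, a nilpotent field $Y:W\to W\otimes K^2$ and a subbundle of $W$ of a degree that a general bundle does not admit. The obstruction space for such triples is controlled by the directions of weight three in the upward flow. Our main tool, Proposition \ref{isotropy}, shows that a family of excess dimension produces an actual nilpotent point of weight three. For this we divide $Y$ by a holomorphic one-form and use the isotropy of the nilpotent cone with poles. The isotropy argument is that of Laumon and Ginzburg \cite{Lau,Gin}; see \cite{BKV} for a version with poles. The zeros of $Y$ are then controlled with the dimension formula of Mirković and Vilonen in the affine Grassmannian.

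Section \ref{secflows} collects the background on upward flows and vector bundles. Theorem A is proved in Section \ref{sectypes}. Section \ref{sectwisted} contains the dimension estimates for twisted nilpotent fields, and Section \ref{secthree} applies them to prove Theorem B.

\section{Upward flows and chains}\label{secflows}

We omit tensor product signs with powers of $K$. \textbf{All slopes $\mu$ are divided by $g-1$}, so that $\mu(K)=2$. A bar on $\deg$, $\dim$ or $\hom$ also denotes division by $g-1$. For coherent sheaves, or numerical classes with real degree, we put
$$\eu{A,B}=\frac{\chi(A,B)}{g-1}=\rk A\,\ndeg B-\rk B\,\ndeg A-\rk A\,\rk B.$$
The \emph{slopes} of a sheaf are its Harder--Narasimhan slopes, torsion having slope $+\infty$. Dimensions of moduli spaces are those of stacks. We write $x^+=\max(x,0)$.

\subsection{Cyclic points of upward flows}

Let $\mathcal E=(\bigoplus E_i,\varphi)$ be a stable fixed point \cite{Sim}, and set $\lieg_j=\bigoplus_i\mathcal Hom(E_i,E_{i+j})$. The weight $w$ part of the tangent space to $\mathcal M$ at $\mathcal E$ is
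$$T_w=\mathbb H^1\big(\lieg_{-w}\xrightarrow{[\varphi,-]}\lieg_{1-w}K\big),$$
and $W^+_{\mathcal E}$ is equivariantly isomorphic to $\bigoplus_{w>0}T_w$. See \cite[Proposition 2.1]{HH} and \cite[Section 3.3]{Gon}.

\begin{definition}
The point $\mathcal E$ is \textbf{cyclically very stable} if every nilpotent point of $W^+_{\mathcal E}\smallsetminus\{\mathcal E\}$ has trivial stabiliser in $\C^\times$.
\end{definition}

Suppose that $\ell=3$. Then the points with nontrivial stabiliser are those of $T_2\cup T_3$. For $w=2,3$ a cocycle of weight $w$ defines an actual deformation of $\mathcal E$, since there are no terms of weight $2w$. This gives an equivariant map $T_w\to W^+_{\mathcal E}$ tangent to the inclusion, and hence an isomorphism onto the weight $w$ locus.

Write $V_1=E_1K^{-1}$, $V=E_2$ and $V_3=E_3K$, so that $\varphi$ becomes a pair of maps $V_1\to V\to V_3$. Let $\psi$ be their composite.

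\begin{lemma}\label{criterion}
Suppose that $V_1\subset V$ is a subbundle and that $V\to V_3$ is surjective with kernel $N$. Then $\mathcal E$ is cyclically very stable if the following two conditions hold.
\begin{itemize}
\item[(W2)] No nonzero nilpotent $X:V\to VK^2$ has $X(N)\subseteq V_1K^2$.
\item[(W3)] No nonzero $\xi:V_3\to V_1K^3$ has $\xi\psi$ nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
The points of weight three are the $(E,\varphi+\xi)$, and $\varphi+\xi$ is nilpotent exactly when $\xi\psi$ is. The complex defining $T_2$ is
$$\mathcal Hom(V_3,V_1)K^2\to\mathcal Hom(V,V_1)K^2\oplus\mathcal Hom(V_3,V)K^2.$$
It is injective, and its cokernel is the sheaf of maps $X:V\to VK^2$ with $X(N)\subseteq V_1K^2$. So $T_2$ is the space of such maps. The square of the deformed Higgs field restricts to $X$ on $V$.
\end{proof}

\subsection{Facts on vector bundles}

The following is due to Lange and Hirschowitz; see \cite{Hir,RT}.

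\begin{proposition}\label{hirsch}
Let $0<k<n$. Every bundle $E$ of rank $n$ has a locally free quotient $E/S$ of rank $k$ with $\chi(S,E/S)<n$. If $E$ is general, it has a rank $k$ quotient sheaf of a given degree if and only if $\chi(S,E/S)\ge0$, that is,
\begin{equation}\label{hirschineq}
\mu(E/S)\ge\mu(E)+1-k/n.
\end{equation}
\end{proposition}

\begin{lemma}\label{slopes}
Let $R,S$ be vector bundles, and let $b\in\mathbb R$ be such that the slopes of $R$ are at most $b-2-\frac1{g-1}$. Let $S^\sharp$ be the class obtained from $S$ by raising to $b$ the slopes that are below $b$. Then $\nhom(R,S)\le\eu{R,S^\sharp}$.
\end{lemma}

\begin{proof}
We may assume that $R$ and $S$ are semistable, and then so is $R^*\otimes S$. If its slope exceeds $2$, it has no $H^1$. Otherwise twist it by an effective divisor until its slope lies in $(2,2+\frac1{g-1}]$. This gives $\hom(R,S)\le g\rk R\rk S\le\chi(R,S^\sharp)$.
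\end{proof}

\begin{lemma}\label{factor}
Fix a map of vector bundles $P\to J$. Consider the stack of its factorisations $P\to V\to J$ through a vector bundle, with the first map injective and the second surjective. It has dimension at most $-\chi(T,S)$, where $T=V/P$ and $S=\ker(V\to J)$.
\end{lemma}

\begin{proof}
The deformation complex is
$$\mathcal End\,V\to\mathcal Hom(P,V)\oplus\mathcal Hom(V,J)\to\mathcal Hom(P,J),$$
which represents $R\mathcal Hom(T,S)$. So the first order deformations form $\Ext^1(T,S)$, and the infinitesimal automorphisms form $\Hom(T,S)$.
\end{proof}

\section{Types of very stable Higgs bundles in large rank}\label{sectypes}

In this section $\mathcal E$ is cyclically very stable, and $E_i$ has rank $r_i$ and slope $\mu_i$.

\begin{lemma}\label{single}
Let $i<j$ and $\gamma:E_j\to E_iK$. If $\varphi^{j-i}\gamma$ is nilpotent, then $\gamma=0$.
\end{lemma}

\begin{proof}
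Take a counterexample with $w=j-i+1$ maximal. The Higgs bundles $(E,\varphi+z\gamma)$, for $z\in\C$, are nilpotent points of $W^+_{\mathcal E}$ fixed by the $w$-th roots of unity. Hence they all equal $\mathcal E$, and $\gamma=[\varphi,u]$ for some nonzero $u=(u_a:E_{a+w}\to E_a)_a$.

Let $b\le a$ be the smallest and largest indices of nonzero components of $u$. Then $\varphi u_a$ and $-u_b\varphi$ are two different components of $[\varphi,u]$, so one of them vanishes. Multiplying the corresponding component of $u$ by a nonzero holomorphic one-form gives a counterexample with $w+1$ in place of $w$.
\end{proof}

\begin{proposition}\label{pair}
Let $i<j$ and $w=j-i+1$, and write $\{r_i,r_j\}=\{p,q\}$ with $q\le p$. Then
\begin{align*}
p\,(\mu_i-\mu_j+1)&\le wq+w-1,\\
p\,(\mu_i-\mu_j-1/k)&\le wk+w-1\qquad(1\le k\le q).
\end{align*}
\end{proposition}

\begin{proof}
By duality assume that $r_j=q$. Let $M$ be a rank $k$ quotient bundle of $E_j$. For $\gamma\in\Hom(M,E_iK)$, the map $\varphi^{j-i}\gamma$ induces a $K^w$-twisted endomorphism of $M$. Its characteristic polynomial lies in $\bigoplus_{a=1}^kH^0(K^{wa})$, which has dimension $k(wk+w-1)(g-1)$. By Lemma \ref{single} these homogeneous equations have only the zero solution. Therefore
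$$kp\,(\mu_i-\mu(M)+1)=\eu{M,E_iK}\le k(wk+w-1).$$
Take first $M=E_j$. Then take $M$ with $\mu(M)\le\mu_j+1+1/k$, which exists by Proposition \ref{hirsch}.
\end{proof}

\begin{proposition}\label{triple}
Let $1<i<\ell$ and $(r,s,t)=(r_{i-1},r_i,r_{i+1})$. Then
$$rs+st+rt+r(s-t)(\mu_{i-1}-\mu_i)+t(s-r)(\mu_i-\mu_{i+1})\le2s^2+s.$$
\end{proposition}

\begin{proof}
Consider the subcomplex
$$\mathcal D:\ \mathcal Hom(E_{i+1},E_{i-1})\to\mathcal Hom(E_i,E_{i-1})K\oplus\mathcal Hom(E_{i+1},E_i)K$$
of the complex defining $T_2$. The left side of the inequality is $-\chi(\mathcal D)/(g-1)$, so it is at most $\ndim\mathbb H^1(\mathcal D)$.

The quotient complex has no $\mathbb H^0$. Indeed, let $(u_a)_{a\ne i-1}$ be a nonzero element. If its last nonzero component has $a\ge i$, then $\varphi u_a=0$. Otherwise its first nonzero component has $a\le i-2$, and $u_a\varphi=0$. In both cases multiplying $u_a$ by a one-form contradicts Lemma \ref{single}. Hence $\mathbb H^1(\mathcal D)$ injects into $T_2$.

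A cocycle of $\mathcal D$ has no quadratic terms, so it defines a point of $W^+_{\mathcal E}$ fixed by $-1$. Only the subquotient $E_{i-1}\oplus E_i\oplus E_{i+1}$ is deformed. The point is therefore nilpotent exactly when the square of the deformed field of this subquotient is nilpotent on $E_i$. This amounts to $(2s^2+s)(g-1)$ homogeneous equations on $\mathbb H^1(\mathcal D)$, and they have only the zero solution.
\end{proof}

\begin{proof}[Proof of Theorem A]
Call $i$ \emph{large} if $x_i>0$, and let $i<j$. If both indices are large, Proposition \ref{pair} with $k=\lfloor\sqrt n\rfloor$ gives $\limsup(\mu_i-\mu_j)\le0$. If exactly one is large, the first inequality of that proposition gives $\limsup(\mu_i-\mu_j)\le-1$.

Stability gives $0<\mu_1-\mu_\ell=(\mu_1-\mu_i)+(\mu_i-\mu_\ell)$. Taking $i$ large shows that $1$ and $\ell$ are large. Taking $i$ arbitrary then shows that every index is large and that all differences of slopes tend to zero. The stated inequalities are now the limits of Propositions \ref{pair} and \ref{triple}.

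With $y_i=x_{i+1}/x_i\in[\frac12,2]$, the quadratic ones read $(1+y_{i-1}^{-1})(1+y_i)\le3$. From $y_1\le2$ we get in turn $y_2\le1$, $y_3\le\frac12$ and $y_4\le0$. So $\ell\le4$, and equality holds throughout when $\ell=4$.
\end{proof}

\section{Twisted nilpotent Higgs bundles with a subbundle}\label{sectwisted}

\subsection{The kernel filtration}

We recall the stratification used in \cite{Lau,CL}. Let $Y:W\to WK^w$ be nilpotent, with generic Jordan type given by the nilpotent orbit $\mathbb O$. Let $\liep\subseteq\mathcal End\,W$ be the stabiliser of the flag $W_j=\ker Y^j$, and let $\lien$ be its nilradical. We have $\dim\mathbb O=2\rk\lien$, and the centraliser $\liez$ of $Y$ lies in $\liep$. Hence
\begin{equation}\label{flagcomplex}
\liep\xrightarrow{[Y,-]}\lien K^w
\end{equation}
is generically surjective. It has no $\mathbb H^2$, even after twisting by $\mathcal O(-D)$ for an effective divisor $D$.

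Let $\mathcal N$ be the stack of pairs $(W,Y)$, with their flags, for which the $W_j$ have given ranks and degrees. Its deformation complex is \eqref{flagcomplex}. So $\mathcal N$ is smooth, restriction of $(W_\bullet,Y)$ to $D$ is a smooth morphism, and
\begin{equation}\label{dimN}
\ndim\mathcal N=(\rk W)^2+(w-1)\dim\mathbb O.
\end{equation}

For the rest of the section $w=2$. Let $\Gamma$ be the torsion subsheaf of $\coker Y$. At a point $x$ it is a module of some type $\lambda_x$, with conjugate partition $\lambda_x'$. Define
$$\nu(Y)=\sum_{x}\sum_{l}\big\lfloor(\lambda'_{x,l})^2/4\big\rfloor.$$
By Birkhoff's formula \cite{But}, the submodules of type $\pi$ in a module of type $\lambda$ form a variety of dimension $\sum_l\pi'_l(\lambda'_l-\pi'_l)$. So the subsheaves of $\Gamma$ depend on at most $\nu(Y)$ parameters.

\begin{lemma}\label{semismall}
The locus in $\mathcal N$ where $\Gamma$ has a given list of types has codimension at least $2\nu(Y)$.
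\end{lemma}

\begin{proof}
Work on the formal disc at a fixed point, with coordinate $z$ and a fixed flag. Choose a basis $e_1,\dots,e_k$ of $W/W_1$ adapted to the flag. Suppose that $Y\in\lien[[z]]$ is injective on $W/W_1$ and gives torsion of type $\lambda$. Then $Y$ extends to a lattice $L\supseteq W/W_1$ with quotient of type $\lambda$. This lattice has a basis $z^{-m_i}e_i'$, where $e'_i$ is $e_i$ plus a combination of earlier basis vectors.

The lattices with given $\lambda$ and $(m_i)$ form the intersection of a Schubert cell and a semi-infinite orbit in the affine Grassmannian of $\GL_k$. By \cite[Theorem 3.2]{MV} it has dimension $\sum(i-1)m_i-\sum(i-1)\lambda_i$.

If $e_i\in W_j/W_1$ with $j$ minimal, then $Ye_i'$ is an arbitrary element of $W_{j-1}$, and $\rk W_{j-1}\ge\rk W_j/W_1\ge i$. So the condition that $Y$ extends to a given $L$ has codimension at least $\sum i\,m_i$. Thus type $\lambda$ occurs in codimension at least
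$$\sum_i i\lambda_i=\sum_l\tfrac12\lambda'_l(\lambda'_l+1).$$
The type depends only on a finite jet of $Y$, and restriction to jets is smooth on $\mathcal N$. Letting the point move lowers the codimension by at most one. We conclude because $\frac12y(y+1)-1\ge2\lfloor y^2/4\rfloor$ for every integer $y\ge1$.
\end{proof}

\subsection{Adding a subbundle}

Let $\mathcal Z$ be an integral locally closed substack of the stack of triples $(W,A,Y)$, where $A\subseteq W$ is a subbundle and $Y:W\to WK^2$ is nilpotent. We shrink $\mathcal Z$ freely, and in particular assume that all the invariants above are constant. Let $\psi:A\to(W/A)K^2$ be the map induced by $Y$. The stack $\mathcal P$ of pairs $(W,A)$ is smooth, with
$$\ndim\mathcal P=(\rk W)^2+\eu{A,W/A}.$$

\begin{proposition}\label{isotropy}
Suppose that, at every point of $\mathcal Z$, no nonzero $\xi:W/A\to AK$ has $\xi\psi$ nilpotent. Then $\ndim\mathcal Z\le\ndim\mathcal P+\dim\mathbb O$.
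\end{proposition}

\begin{proof}
We may assume that $\mathcal Z$ is smooth over a smooth substack $\mathcal I\subseteq\mathcal P$ of codimension $c$. As $K$ has no base points, we may also choose $\omega\in H^0(K)$ with reduced divisor $D$ such that $Y(x)\in\mathbb O$ for all $x\in D$, throughout $\mathcal Z$.

Add to the data a trivialisation of $W|_D$, obtaining a stack $\mathcal Z^D$. Then $\theta=Y/\omega\in H^0(\mathcal End\,W\otimes K(D))$ is a cotangent vector to the stack of bundles trivialised along $D$. Let $\lambda$ be the pullback of the Liouville form to $\mathcal Z^D$, and let $\res:\mathcal Z^D\to\mathbb O^D$ record the residues of $\theta$. On $\mathbb O$ consider the one-form $\vartheta_e([a,e])=\tr(ea)$. Its differential is, up to sign, the Kirillov--Kostant symplectic form. We claim that
\begin{equation}\label{liouville}
\lambda=\pm\sum_{x\in D}\res_x^*\vartheta.
\end{equation}
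By the residue formula for Serre duality, this holds on tangent vectors that only change the trivialisation. After subtracting such a vector, any tangent vector keeps the residues fixed. It then keeps their kernel flags fixed, and these are the fibres of $W_\bullet$ at $D$. So its Kodaira--Spencer class comes from $H^1(\liep(-D))$ and pairs to zero with $\theta\in H^0(\lien K(D))$. This proves \eqref{liouville}.

Fix a point $(W,A)$ of $\mathcal I$ and a trivialisation. Let $Z\subseteq H^0(\mathcal End\,W\otimes K^2)$ be a component of the fibre of $\mathcal Z$ over it. The form $\lambda$ vanishes on $Z$, so $\res(Z)$ is isotropic and
$$\dim\res(Z)\le\tfrac12\deg D\cdot\dim\mathbb O=(g-1)\dim\mathbb O.$$
If the proposition fails, a component $Z'$ of a general fibre of $\res|_Z$ therefore has dimension greater than $c$.

A tangent vector to $Z'$ has the form $\omega\xi$ with $\xi\in H^0(\mathcal End\,W\otimes K)$. By \eqref{liouville} it lies in the kernel of $d\lambda$. This means that $\xi$ belongs to the annihilator $\Xi$ of the image of $T\mathcal I$ in $H^1(\mathcal End\,W)$. The space $\Xi$ does not depend on the point of $Z'$, so $Z'\subseteq Y+\omega\Xi$ for any $Y\in Z'$. The annihilator of the image of $T\mathcal P$ is $\Hom(W/A,AK)$, and it has codimension at most $c$ in $\Xi$. Hence $Z'$ meets $Y+\omega\Hom(W/A,AK)$ in positive dimension.

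We obtain an unbounded sequence $\xi_j\in\Hom(W/A,AK)$ with $Y+\omega\xi_j$ nilpotent. Put $t_j=\|\xi_j\|^{1/2}$, and pass to a subsequence with $t_j\to\infty$ and $\xi_j/t_j^2\to\xi\ne0$. Split the fibre of $W$ at a point outside $D$. After conjugating by $\operatorname{diag}(t_j^{-1},1)$, the matrices $t_j^{-1}(Y+\omega\xi_j)$ converge to
$$\begin{pmatrix}0&\omega\xi\\ \psi&0\end{pmatrix}.$$
This limit is nilpotent, so $\xi\psi$ is nilpotent, a contradiction.
\end{proof}

We shall have to count subsheaves of $\Gamma$ along with the triples. Let $\Ob$ be the space of those $\xi\in\Hom(W/A,AK)$ that send $\ker Y$ into $\im Y$ over the generic point of $C$. We take it at a general point of $\mathcal Z$.

\begin{proposition}\label{average}
Under the hypothesis of Proposition \ref{isotropy},
$$\dim\mathcal Z+\nu(Y)\le\dim\mathcal P+(g-1)\dim\mathbb O+\tfrac12\dim\Ob.$$
\end{proposition}

\begin{proof}
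Let $\mathcal N'\subseteq\mathcal N$ be the locus of Lemma \ref{semismall} that receives $\mathcal Z$. Let $D$ be a large multiple of the support of $\Gamma$. Fixing $D$ and the restriction of $(W_\bullet,Y)$ to $D$ gives a smooth stack $\mathcal N_D$ that maps into $\mathcal N'$. Its deformation complex is \eqref{flagcomplex} twisted by $\mathcal O(-D)$.

The stack of points of $\mathcal N_D$ together with a subbundle $A$ has dimension at most
$$\dim\mathcal N_D+\chi(A,W/A)+\dim\coker\big(T\mathcal N_D\to\Ext^1(A,W/A)\big).$$
An element $\xi\in\Hom(W/A,AK)$ of the dual of this cokernel annihilates $H^1(\liez(-D))$. By Serre duality it is orthogonal to $\liez$. Generically $\liez$ contains $\mathcal Hom(\coker Y,\ker Y)$, so $\xi\in\Ob$.

Now let $D$ and the restriction vary. We get $\dim\mathcal Z\le\dim\mathcal N'+\chi(A,W/A)+\dim\Ob$. By \eqref{dimN} and Lemma \ref{semismall},
$$\dim\mathcal Z+2\nu(Y)\le\dim\mathcal P+(g-1)\dim\mathbb O+\dim\Ob.$$
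The result is the average of this inequality and Proposition \ref{isotropy}.
\end{proof}

\section{Classification in length three}\label{secthree}

We keep the hypotheses of Theorem B on $r,s,t,g$, and put
$$u=s-t,\qquad v=s-r,\qquad\kappa=u/t,\qquad\kappa'=v/r.$$
Thus $\frac12<\kappa,\kappa'\le1-\varepsilon$. Constants in $O(\cdot)$ depend at most on $\varepsilon$. The symbol $o(1)$ denotes a quantity that tends to zero when $g\to\infty$ with $s$ fixed.

\subsection{Necessary conditions}

\begin{proposition}\label{necessary}
A cyclically very stable point of type $(r,s,t)$ satisfies \eqref{stab}, \eqref{R1} and \eqref{R2}.
\end{proposition}

\begin{proof}
Stability gives \eqref{stab}, and duality exchanges the other two conditions. By Proposition \ref{hirsch}, the least degree of a line bundle quotient $M$ of a general $E_3$ is
$$e_3=g-1+\lceil(d_3-g+1)/t\rceil.$$
These quotients form a variety of dimension at least $\chi_0=te_3-d_3-(t-1)(g-1)$, and $0\le\chi_0<t$. Condition \eqref{R2} is equivalent to
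$$\chi_0+\chi(M,E_2K)\le3(g-1).$$

Suppose that it fails. Then $\chi(M,E_2K)>0$, as $g$ is large. So the cone of maps $\gamma:E_3\to E_2K$ of rank at most one has dimension greater than $3(g-1)$. This holds for general $E_2$ and $E_3$, and hence for all of them by semicontinuity. The cone therefore contains some $\gamma\ne0$ with $\tr(\varphi\gamma)=0$ in $H^0(K^2)$. This contradicts Lemma \ref{single}.
\end{proof}

\subsection{The general chain}

From now on assume \eqref{stab}, \eqref{R1} and \eqref{R2}. Set $\delta_i=\mu(E_i)-\mu(E_{i+1})$. Then $\delta_1+\delta_2>0$ and
\begin{equation}\label{deltas}
s\delta_1\le2-\kappa'+o(1),\qquad s\delta_2\le2-\kappa+o(1).
\end{equation}
In particular $|\delta_i|\le2/s$.

Let $\mathcal F$ be the stack of chains with these invariants that fit into exact sequences
$$0\to V_1\to V\to Q\to0,\qquad0\to N\to V\to V_3\to0,$$
in which all five bundles satisfy \eqref{hirschineq} for all their quotients. In particular they are stable. The stack of extensions of $Q$ by $V_1$, with both ends varying, is irreducible. It is smooth over the stack of bundles $V$ wherever $\Ext^1(V_1,Q)=0$, and this holds for stable ends because $\mu(Q)-\mu(V_1)>2$. The same applies to the second sequence. So $\mathcal F$ is a nonempty smooth open substack of the stack of chains, and
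\begin{equation}\label{dimF}
\ndim\mathcal F=s^2+\eu{V_1,Q}+\eu{N,V_3}.
\end{equation}

\begin{lemma}\label{stable}
The points of $\mathcal F$ are stable Higgs bundles. They form a dense open subset of the stable fixed points with these invariants, and $\mathcal F$ is irreducible.
\end{lemma}

\begin{proof}
It suffices to test stability on subchains. Put $(r_1,r_2,r_3)=(r,s,t)$ and $D_i=r_i(\mu(E_i)-\mu(E))$, so that $|D_i|\le4$. Let a nonzero subchain $E'$ of rank less than $r+s+t$ have ranks $x_ir_i$, and let $y_i\in\{0,1\}$ be nearest to $x_i$. By \eqref{hirschineq},
$$\rk E'\,(\mu(E')-\mu(E))\le\sum\big(x_iD_i-r_ix_i(1-x_i)\big)\le\sum y_iD_i-(\tfrac s4-4)\sum|x_i-y_i|.$$
If $y_1\le y_2\le y_3$, this is negative by \eqref{stab}. Otherwise $\sum|x_i-y_i|\ge\frac12$, because $x_2\ge x_1/2$ and $1-x_2\ge(1-x_3)/2$. So it is again negative for large $s$.

The stack of semistable chains with fixed ranks and degrees is irreducible when consecutive stability parameters differ by more than $2g-2$ \cite{BGGH}. Stable fixed points correspond to differences equal to $2g-2$, and they stay stable under a small change of parameter. The remaining assertions follow.
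\end{proof}

\subsection{Weight three}

\begin{proposition}\label{weightthree}
A general point of $\mathcal F$ satisfies \textup{(W3)}.
\end{proposition}

\begin{proof}
The stack $\mathcal G$ of maps $\psi:V_1\to V_3$ with $\Ext^1(V_1,V_3)=0$ is irreducible, and (W3) is an open condition on it. By \eqref{dimF} we have $\ndim\mathcal F=\ndim\mathcal G-\eu{Q,N}$. So $\mathcal F$ dominates $\mathcal G$, by Lemma \ref{factor}. It is therefore enough to find one point of $\mathcal G$ satisfying (W3).

By duality assume $r\ge t$. Let $P$ be a general bundle of rank $p=r+1$, of the least degree with $\mu(P)\ge\mu(V_1)+\frac1p+\frac1{g-1}$. By Proposition \ref{hirsch} it has a subsheaf with the rank and degree of $V_1$. Restricting a map $P\to V_3$ to this subsheaf gives a point of $\mathcal G$ and preserves (W3). So it suffices to treat a general map $\psi:P\to V_3$.

Such a map is surjective, since $\mathcal Hom(P,V_3)$ is globally generated and $p>t$. Let $N_0$ be its kernel. The stack of these maps has normalised dimension $p^2+\eu{N_0,V_3}$. Write $\mu(V_3)-\mu(P)=4-\delta$. From \eqref{deltas},
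\begin{equation}\label{five}
p\delta+p/t\le6p/s+o(1)<5.
\end{equation}

Suppose that $\xi:V_3\to PK^3$ has image $I$ of rank $k\ge1$ and kernel $S$, and that $\xi\psi$ is nilpotent. The pair $(\psi,\xi)$ is determined by three choices:
\begin{itemize}
\item the nilpotent map $IK^{-3}\to I$, which contributes at most $3k^2-2k$ to the normalised dimension, by \eqref{dimN};
\item its factorisation through $P$, which contributes at most $p^2+4kp-5k^2$, by Lemma \ref{factor};
\item the subsheaf $N_0\subseteq\ker(P\to I)$, which contributes at most $\nhom(N_0,S)$.
\end{itemize}
The slopes of $S$ are at most $\mu(V_3)-k/t$ by \eqref{hirschineq}, and those of $N_0$ are at most $\mu(P)$. Lemma \ref{slopes} gives
$$\nhom(N_0,S)\le\eu{N_0,V_3}-kp(4-\delta)+(p/t-1)k^2.$$
So the normalised dimension of the pairs $(\psi,\xi)$ exceeds that of the maps $\psi$ by at most
$$k\big(p\delta-2-(3-p/t)k\big).$$
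This is negative by \eqref{five}, since $p<3t$.
\end{proof}

We shrink $\mathcal F$ so that all its points satisfy (W3).

\subsection{Weight two: the dimension count}

Let $\mathcal Y$ be the stack of pairs formed by a point of $\mathcal F$ and a nonzero nilpotent $X:V\to VK^2$ with $X(N)\subseteq V_1K^2$. We will show that $\dim\mathcal Y\le\dim\mathcal F$. We may replace $\mathcal Y$ by an irreducible stratum on which all the sheaves constructed below form flat families.

Subtract a constant from the slopes of all sheaves so that $\mu(V)=0$. This does not affect $\eu{-,-}$. Then
$$a:=-\mu(N)=2t/u+O(1/s),\qquad a':=\mu(Q)=2r/v+O(1/s).$$

\smallskip
\emph{Step 1: enlarging $N$ and shrinking $V_1$.} Let $\widetilde N=X^{-1}(V_1K^2)$. Define $N'\supseteq N$ by letting $N'/N$ be the part of the Harder--Narasimhan filtration of $\widetilde N/N$ with slopes greater than $2-a$. Put $M=X(N')K^{-2}\subseteq V_1$. Define $A\supseteq M$ by letting $G=A/M$ be the part of the Harder--Narasimhan filtration of $V_1/M$ with slopes at least $a'-2$, torsion included. Both $N'$ and $A$ are subbundles of $V$, and by Serre duality
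\begin{equation}\label{extvanish}
\Ext^1(N,N'/N)=0=\Ext^1(V_1/A,Q).
\end{equation}

Put $B=V/N'$ and $S=N'\cap\ker X$. The map $X$ induces $BK^{-2}\to V/A$. Let $FK^{-2}$, $M'$ and $T$ be its kernel, image and cokernel. Since $F\subseteq\widetilde N/N'$, its slopes are at most $2-a$. We name the ranks as follows:
$$\begin{array}{c|cccccccc}
\text{sheaf}&M&M'&F&G&B&A&S&T\\ \hline
\text{rank}&m&m'&\rho&\rho'&c&p&\sigma&\tau
\end{array}$$
Thus $c=\rho+m'$, $p=\rho'+m$, $\sigma=s-c-m$ and $\tau=s-p-m'$. Put $x=\ndeg B$ and $y=-\ndeg A$.

From the slopes of $N'/N$ and $V_1/A$, and the stability of $N$ and $Q$, we get
\begin{equation}\label{subquot}
\begin{aligned}
\ndeg&\ge-aj+2(j-u)^+&&\text{for every rank $j$ quotient of $N'$},\\
\ndeg&\le a'j-2(j-v)^+&&\text{for every rank $j$ subsheaf of $V/A$}.
\end{aligned}
\end{equation}
The bundle $B$ is an extension of $V/\widetilde N\subseteq QK^2$, of rank at most $\min(m',v)$, by $\widetilde N/N'$. The bundle $A$ is an extension of $G$ by $M$, and $MK^2$ is a quotient of $N'$. Hence
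\begin{equation}\label{xy}
\begin{aligned}
x&\le(2-a)c+(2+a+a')\min(m',v),\\
y&\le(2-a')p+(2+a+a')m-2(m-u)^+.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: a twisted Higgs bundle with a subbundle.} Let $W$ be the pushout of $VK^{-2}\leftarrow N'K^{-2}\xrightarrow{X}A$. It is an extension
$$0\to A\to W\to BK^{-2}\to0,$$
and $X$ factors as $VK^{-2}\xrightarrow{\iota}W\xrightarrow{\pi}V$, with $\pi|_A$ the inclusion. We have
$$\ker\pi=FK^{-2},\quad\coker\pi=T,\quad\ker\iota=SK^{-2},\quad\coker\iota=G.$$
The data $(W,A,V,\iota,\pi)$ determine $(V,N',A,X)$. The map $Y=\iota\pi$ is a nilpotent $K^2$-twisted field on $W$, and we let $\mathbb O$ be its generic type.

Let $\mathcal Z$ be the resulting family of triples $(W,A,Y)$. Since
$$\Hom(W/A,AK)=\Hom(B,AK^3)\subseteq\Hom(V_3,V_1K^3),$$
condition (W3) implies the hypothesis of Proposition \ref{isotropy}. An element of $\Ob$ induces the zero map $F\to GK^3$ generically. So it is a section of a fixed subsheaf of rank
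$$\Lambda=cp-\rho\rho'$$
of the semistable bundle $\mathcal Hom(V_3,V_1K^3)$, whose slope is $2+O(1/s)$. Lemma \ref{slopes} gives $\ndim\Ob\le(1+O(1/s))\Lambda$.

\smallskip
\emph{Step 3: recovering the factorisation.} Let $S_1$ and $T_1$ be the kernel and cokernel of $S\to T$, and let $e$ be the rank of this map. Let $T_1^f$ be $T_1$ modulo torsion. There are exact sequences
$$0\to FK^{-2}\to\ker Y\to S_1\to0,\qquad0\to T_1K^{-2}\to W/Y(WK^{-2})\to G\to0.$$
Given $(W,Y)$, we recover $(V,\iota,\pi)$ by four successive choices:
\begin{itemize}
\item the subsheaf $\ker\pi\subseteq\ker Y$, with at most $\hom(FK^{-2},S_1)$ parameters;
\item the torsion of $T_1$ inside that of $\coker Y$, with at most $\nu(Y)$ parameters;
\item the rest of $T_1$, and hence $\im\iota$, with at most $\hom(T_1^f,GK^2)$ parameters;
\item the factorisation of $W/\ker\pi\to(\im\iota)K^2$ through $V$, of dimension at most $-\chi(T,S)$ by Lemma \ref{factor}.
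\end{itemize}
Put $\Phi=\nhom(FK^{-2},S_1)+\nhom(T_1^f,GK^2)-\eu{T,S}$. By \eqref{extvanish}, the choices of $N\subseteq N'$ and of $V_1\supseteq A$ contribute at most $\eu{N,N'/N}+\eu{V_1/A,Q}$. Set
$$H=\eu{N,B}=u\big(x+c(a-1)\big),\qquad H'=\eu{A,Q}=v\big(y+p(a'-1)\big),$$
and let $\mathsf D=\ndim\mathcal Y-\ndim\mathcal F$. Proposition \ref{average} and \eqref{dimF} give
\begin{equation}\label{raw}
\mathsf D\le(c+p)^2-s^2+\dim\mathbb O+\eu{A,BK^{-2}}+\Phi-H-H'+\tfrac12\ndim\Ob.
\end{equation}

\smallskip
\emph{Step 4: estimating $\Phi$.} Let $f=\rho(3-a)-\ndeg F$. This is the pairing of $FK^{-2}$ with a rank one class of slope $-a$, and $f\ge\rho$. Apply Lemma \ref{slopes} with $b=-a+\frac1{g-1}$. The part of $S_1$ with slopes at least $b$ is a subsheaf of $N'$ of corank at least $m+e$. So \eqref{subquot} gives
$$\nhom(FK^{-2},S_1)\le\rho\big(a(s-c)-x-2\theta+o(1)\big)+\sigma f-e\rho,\qquad\theta=(m+e-u)^+.$$
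Dually, let $f'=\rho'(3-a')+\ndeg G\ge\rho'$. The bundle $T_1^f$ is a quotient of $V/A$, and its maps to the torsion of $G$ are counted exactly by the Euler form. Hence
$$\nhom(T_1^f,GK^2)\le\rho'\big(a'(s-p)-y-2\theta'+o(1)\big)+\tau f'-e\rho',\qquad\theta'=(m'+e-v)^+.$$
We have
\begin{align*}
\ndeg F&=x-\ndeg M'-4m',&\ndeg T&=y-\ndeg M',\\
\ndeg G&=-y-\ndeg M,&\ndeg S&=-x-\ndeg M-4m.
\end{align*}
The degrees of $M$ and $M'$ cancel when we add $-\eu{T,S}$, leaving
\begin{align*}
\Phi\le{}&\rho(am-x)+\rho'(a'm'-y)+\sigma(3\rho+4m'+y-x)+\tau(3\rho'+4m+x-y)\\
&+\sigma\tau-e(\rho+\rho')-2\rho\theta-2\rho'\theta'+o(1).
\end{align*}
Also $\eu{A,BK^{-2}}=px+cy-5cp$. Since $\ker Y$ has rank $\rho+\sigma-e$,
$$\dim\mathbb O\le(c+p)^2-(\rho+\sigma-e)^2-\rk Y.$$
Substituting in \eqref{raw} and collecting terms gives the following.

\begin{proposition}\label{master}
We have
\begin{align*}
\mathsf D\le{}&s^2-\sigma^2-\tau^2+e(\sigma+\tau-e)-\rk Y-2\rho\theta-2\rho'\theta'\\
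&-\Big(1-\frac mu\Big)H-\Big(1-\frac{m'}v\Big)H'-(3+a+a')mm'+\big(\tfrac12+O(1/s)\big)\Lambda+o(1).
\end{align*}
The term $o(1)$ is absent when $\rho=\rho'=0$.
\end{proposition}

Finally, \eqref{hirschineq} for $V_3$ and $V_1$ gives
\begin{equation}\label{Hlower}
H\ge2sc-\kappa c^2-s\delta_2c,\qquad H'\ge2sp-\kappa'p^2-s\delta_1p.
\end{equation}

\subsection{Weight two: the numerical estimate}

Write $\Delta(k)=k(2s-k)$.

\begin{lemma}\label{numerical}
If $\mathsf D>0$, then $\rho=\rho'=0$ and $m,m'=O(1)$.
\end{lemma}

\begin{proof}
In this proof $\lesssim$ denotes inequality up to $O(c+p)+o(1)$.

\smallskip
\emph{Truncation.} Let $\bar m=\min(m,u)=\alpha u$ and $\bar m'=\min(m',v)=\alpha'v$. Put $\beta=1-\alpha$, $\beta'=1-\alpha'$, $i=m-\bar m$ and $i'=m'-\bar m'$. Then $\theta=i+(e-\beta u)^+$, and likewise for $\theta'$. By \eqref{xy},
$$\frac iuH+\frac{i'}vH'-2\rho i-2\rho'i'-(3+a+a')(mm'-\bar m\bar m')\le-(\rho i+\rho'i'+ii').$$
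With $\rho_1=c-\bar m'$ and $\rho_2=p-\bar m$ we also have
$$\Lambda=\bar m\bar m'+\rho_1\bar m+\rho_2\bar m'+(\rho i+\rho'i'+ii').$$
So Proposition \ref{master} and \eqref{Hlower} give
\begin{equation}\label{truncated}
\begin{aligned}
\mathsf D\lesssim{}&s^2-\sigma^2-\tau^2+e(\sigma+\tau-e)-2\rho(e-\beta u)^+-2\rho'(e-\beta'v)^+\\
&-\beta(2sc-\kappa c^2)-\beta'(2sp-\kappa'p^2)\\
&-\Big(\frac52+\frac{2t}u+\frac{2r}v\Big)\bar m\bar m'+\frac{\rho_1\bar m+\rho_2\bar m'}2.
\end{aligned}
\end{equation}
Comparing \eqref{xy} with $x\ge(2-\delta_2)c$ and $y\ge(2-\delta_1)p$, we get
\begin{equation}\label{rhobounds}
\rho_1\le\alpha'su/t+O(c/s),\qquad\rho_2\le\alpha sv/r+O(p/s).
\end{equation}
When $m>u$, the second bound follows instead from $\rho_2\le r-u\le s/3$.

\smallskip
\emph{Reduction to three variables.} Both \eqref{truncated} and \eqref{rhobounds} are symmetric in the two ends of the chain. So we may assume that $j=\tau-\sigma=\rho-\rho'\ge0$. Put
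$$k=s-\tau,\qquad q=k-\bar m-\bar m'\ge0,\qquad c_0=q+\bar m',\qquad p_0=q+\bar m.$$
We have $-\sigma^2+e(\sigma+\tau-e)\le ej$ and $2\rho(e-\beta u)^+\ge j(e-\beta u)$. So the first line of \eqref{truncated} is at most $\Delta(k)+\beta uj$.

If $\beta>0$, then $c=c_0+j\le t$ and $\rho_1=q+j$, whence
$$2sc-\kappa c^2\ge2sc_0-\kappa c_0^2+2tj.$$
If $\beta'>0$, then $p=p_0$ and $\rho_2=q$. Let $\eta=\frac{1-\kappa}2=1-\frac s{2t}$ and $\eta'=\frac{1-\kappa'}2$. By \eqref{rhobounds},
\begin{align*}
\tfrac12\rho_1\bar m&\lesssim\tfrac12\alpha\beta u\rho_1+\alpha\alpha'(1-\eta)\alpha u^2,\\
\tfrac12\rho_2\bar m'&\lesssim\tfrac12\alpha'\beta'v\rho_2+\alpha\alpha'(1-\eta')\alpha'v^2.
\end{align*}
We now use the identity
\begin{multline*}
\Delta(k)-\beta\Delta(c_0)-\beta'\Delta(p_0)-\Big(3+\frac{2t}u+\frac{2r}v\Big)\bar m\bar m'\\
=(\alpha\alpha'-\beta\beta')\Delta(q)-\alpha\alpha'\big(uv+2q(u+v)+\alpha u^2+\alpha'v^2\big),
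\end{multline*}
together with
$$\alpha\beta u+\alpha'\beta'v=\alpha\alpha'(\beta u+\beta'v)+\beta\beta'(\bar m+\bar m'),\qquad\Delta(q)\ge sq+\tfrac12q(\bar m+\bar m').$$
With $z=r+t-s$, the outcome is
\begin{align*}
\mathsf D\lesssim{}&\alpha\alpha'\Big(2zq-q^2-\frac{uv}2-\eta\alpha u^2-\eta'\alpha'v^2+\frac q2(\beta u+\beta'v)\Big)\\
&-\beta\beta'sq-2\eta\beta c_0^2-2\eta'\beta'p_0^2-\tfrac12\beta tj.
\end{align*}
Since $c_0^2\ge4\alpha'vq$ and $p_0^2\ge4\alpha uq$, this implies
\begin{equation}\label{final}
\mathsf D\lesssim\alpha\alpha'\Theta-\tfrac12\beta\beta'sq-\eta\beta c_0^2-\eta'\beta'p_0^2-\tfrac12\beta tj,
\end{equation}
where
\begin{align*}
\Theta={}&2zq-q^2-\tfrac12uv-\eta\alpha u^2-\eta'\alpha'v^2\\
&+\beta q(\tfrac u2-4\eta v)+\beta'q(\tfrac v2-4\eta'u)-\tfrac12\beta\beta'sq.
\end{align*}

\smallskip
\emph{The sign of $\Theta$.} Rescale so that $s=1$, and write $t=\frac12+t_0$ and $r=\frac12+r_0$. Then $0<t_0,r_0\le\frac16-\varepsilon$, $z=t_0+r_0$ and $\frac13\le u,v\le\frac12$. Moreover
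$$\eta u^2\ge t_0/6,\qquad\eta'v^2\ge r_0/6,\qquad2\eta v\ge t_0,\qquad2\eta'u\ge r_0.$$
For fixed $q\ge0$, the function $\Theta$ is affine in each of $\beta$ and $\beta'$. At the corners of the square we find:
\begin{align*}
(\beta,\beta')=(0,0):&\quad\Theta\le z^2-\tfrac1{18}-\tfrac z6=(z-\tfrac13)(z+\tfrac16)\le-\tfrac\varepsilon3,\\
(\beta,\beta')=(1,0):&\quad\Theta\le(r_0+\tfrac u4)^2-\tfrac{uv}2-\tfrac{r_0}6\le\tfrac u2(r_0+\tfrac u8-v)\le-\tfrac1{60},\\
(\beta,\beta')=(1,1):&\quad\Theta\le-q^2-\tfrac{uv}2\le-\tfrac1{18}.
\end{align*}
The remaining corner is symmetric to the second. In the original scale, $\Theta\le-\min(\frac\varepsilon3,\frac1{60})s^2$.

\smallskip
\emph{Conclusion.} Recall that $\eta,\eta'\ge\varepsilon/2$. Suppose that $\alpha\ge\frac12$. Then $p_0\ge u/2$, and one of $\alpha',\beta'$ is at least $\frac12$. So the right side of \eqref{final} is at most a fixed negative multiple of $s^2$, and $\mathsf D<0$. The same holds if $\alpha'\ge\frac12$.

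Hence $\beta,\beta'>\frac12$. For some $\varepsilon'>0$ depending only on $\varepsilon$, inequality \eqref{final} then gives
$$0<\mathsf D\le-\varepsilon'\big(s(q+j)+m^2+m'^2\big)+O(q+j+m+m')+o(1).$$
For large $s$ this forces $q=j=0$, which means $\rho=\rho'=0$, and $m,m'=O(1)$.
\end{proof}

\begin{proposition}\label{weighttwo}
A general point of $\mathcal F$ satisfies \textup{(W2)}.
\end{proposition}

\begin{proof}
Otherwise, since $X$ can be rescaled, some stratum of $\mathcal Y$ has $\mathsf D>0$. By Lemma \ref{numerical}, on that stratum $c=m'$, $p=m$ and $\sigma=\tau=s-k$, where $k=m+m'=O(1)$. We have $k\ge1$, because $k=0$ would give $S=V$ and $X=0$. Also $\rk Y=k-(\sigma-e)$. So the first line in Proposition \ref{master} equals
$$\Delta(k)-k-(\sigma-e)(\sigma-e-1),$$
which is at most $\Delta(k)-k$.

By \eqref{deltas} and \eqref{Hlower},
$$H\ge\Delta(c)-c+(1-\kappa)(c^2-c)-o(1),$$
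and similarly for $H'$. Now
$$\Delta(k)=\Delta(m)+\Delta(m')-2mm',\qquad\frac{2s}u+\frac{2s}v=4+a+a'+O(1/s).$$
Therefore
$$\mathsf D\le-\tfrac12mm'-(1-\kappa)(m'^2-m')-(1-\kappa')(m^2-m)+O(1/s)+o(1),$$
which is negative unless $k=1$.

Suppose that $(m,m')=(0,1)$. Then $\Lambda=0$, and Proposition \ref{master} gives $\mathsf D\le2s-2-H$ with no error term. Here $BK^{-1}$ is a line bundle quotient of $E_3$, so its degree is at least the integer $e_3$ from the proof of Proposition \ref{necessary}. Thus
$$(g-1)\mathsf D\le d_2-d_3-ue_3+(u-2)(g-1)\le0,$$
by \eqref{R2}. The case $(m,m')=(1,0)$ is excluded in the same way by \eqref{R1}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The conditions are necessary by Proposition \ref{necessary}. Suppose that they hold. By Lemma \ref{stable}, stable fixed points with these invariants exist and the general one lies in $\mathcal F$. It satisfies (W2) and (W3) by Propositions \ref{weighttwo} and \ref{weightthree}. So it is cyclically very stable by Lemma \ref{criterion}.
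\end{proof}

\begin{example}
The degrees $(d_1,d_2,d_3)=(1,0,-1)$ satisfy \eqref{stab}, \eqref{R1} and \eqref{R2} for all the types in Theorem B. For instance, when $k$ is large and $g$ is large in terms of $k$, a general chain of type $(3k,5k,3k)$ with these degrees is even very stable. By contrast, Theorem A shows that for large $k$ there are no very stable chains of type $(k,k,k)$, $(k,3k,k)$ or $(3k,4k,3k)$, in any genus and any degree.
\end{example}

\begin{remark}
By Lemma \ref{single}, the subchain $E_2\to E_3K$ in this example is an even very stable chain of length two. This is at variance with the statement, in the introduction of \cite{PN}, that all components of length two and rank greater than three are wobbly, equivalently $\mathrm U(p,q)$-wobbly. No result of \cite{PN} is used in our proofs.
\end{remark}

\end{document}
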